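\documentclass[11pt,leqno]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sj}[6]{\begin{Bmatrix}#1&#2&#3\\#4&#5&#6\end{Bmatrix}}

\title{The Witten-Reshetikhin-Turaev invariants are not\\ determined by their asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct two closed oriented 3--manifolds whose $\SU(2)$ Witten-Reshetikhin-Turaev invariants differ at infinitely many levels, but only by an exponentially small amount. Consequently the large level asymptotic expansion, even to all orders, does not determine the invariants. We also construct irreducible manifolds whose invariants are non-zero and exponentially small on a set of levels of density arbitrarily close to one. For a family of examples we identify the rate of decay with the volume of a hyperbolic tetrahedron. The constructions use finite order mapping tori, whose exceptional fibers act as Wilson lines with colors proportional to the level.
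\end{abstract}

\section{Introduction}

Witten \cite{Wi1} introduced the quantum $\SU(2)$--invariant of a closed oriented 3--manifold $M$ at level $k$ by means of the Chern-Simons path integral. Reshetikhin and Turaev \cite{RT,Tu} then constructed it rigorously, as part of a topological quantum field theory (TQFT). We put $r=k+2$ and write $Z_r(M)$ for the invariant at the unitary root of unity $e^{\pi i/r}$, in the Atiyah 2--framing and with $Z_r(S^1\times S^2)=1$.

The method of stationary phase suggests that the flat $\SU(2)$--connections on $M$ govern the behavior of $Z_r(M)$ for large $k$. Andersen \cite{An1,An2} made this precise as follows.

\begin{conj}[Asymptotic expansion conjecture]\label{AEC}
Let $q_0,\dots,q_n$ be the Chern-Simons invariants of the flat $\SU(2)$--connections on $M$. For suitable $d_j\in\frac12\Z$ and $b_j,a_j^l\in\C$ there is an asymptotic expansion in the sense of Poincar\'e
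\begin{equation}\label{expansion}
Z_{k+2}(M)\sim\sum_{j=0}^n e^{2\pi ikq_j}k^{d_j}b_j\Big(1+\sum_{l\ge1}a_j^lk^{-l/2}\Big)\qquad(k\to\infty).
\end{equation}
\end{conj}

Andersen \cite{An2} proved the conjecture for finite order mapping tori, and Andersen and Himpel \cite{AH} expressed the leading order term in that case through Reidemeister torsion and spectral flow. Expansions have also been obtained for lens spaces and torus bundles \cite{Je}, for Seifert manifolds \cite{Han} and for Dehn fillings of the figure eight knot \cite{CM}, among others.

There is good evidence that the expansion loses no information. For finite order mapping tori it terminates, apart from the framing correction, and is exact \cite{An2}. For integral homology spheres the Ohtsuki series, which is expected to be the contribution of the trivial connection, determines $Z_r(M)$ for every $r$ \cite{Hab}. Gukov, Mari\~no and Putrov \cite{GMP} proposed to recover the exact invariants from perturbative series by Borel resummation, and for Seifert homology spheres this has been carried out in \cite{AM}.

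This raises two questions. Does \eqref{expansion} determine the invariants? Does it at least give their order of magnitude when they are non-zero? We show that the answer to both is no.

\begin{defn}
A sequence $z_r$ \emph{decays exponentially along} a set $R$ of integers if there are $c,C>0$ such that $e^{-Cr}\le|z_r|\le e^{-cr}$ for all large $r\in R$. In particular these $z_r$ are non-zero.
\end{defn}

\begin{thm}\label{ThmPair}
There are closed oriented 3--manifolds $M_1$ and $M_2$ with the following properties.
\begin{enumerate}
\item $Z_r(M_1)=Z_r(M_2)$ whenever $r\not\equiv\pm1\pmod 7$.
\item Along $r\equiv\pm1\pmod7$, we have $Z_r(M_1)=0$, while $Z_r(M_2)$ decays exponentially.
\end{enumerate}
\end{thm}

An expansion \eqref{expansion} which holds for one of these manifolds therefore holds for the other, with the same terms. The same is true if rational powers or logarithms of $k$ are allowed. Hence no rule, Borel resummation included, can compute the invariants of all closed 3--manifolds from such an expansion. The expansion cannot even decide at which large levels the invariants vanish. Likewise, the generating series $\sum_r Z_r(M_i)z^r$ studied in \cite{Ga} are different, although their difference is holomorphic on a disc of radius greater than one. The theorem also applies to the Turaev-Viro invariants $|Z_r|^2$. It does not exclude formulas with more input, such as the series attached to individual complex flat connections.

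The levels at which every term of the expansion cancels need not be rare.

\begin{thm}\label{ThmDensity}
For every $\epsilon>0$ there are a closed oriented irreducible 3--manifold $M$ and a union $R$ of residue classes, of density greater than $1-\epsilon$, such that $Z_r(M)$ decays exponentially along $R$.
\end{thm}

What survives the cancellation can be identified with a classical invariant.

\begin{thm}\label{ThmVolume}
Let $\Delta$ be a compact hyperbolic tetrahedron whose dihedral angles are acute and are $\pi$ times quotients of odd integers. Then there are a closed oriented irreducible 3--manifold $M$ and an odd integer $p$ such that
\[
\lim_{\substack{r\to\infty\\ r\equiv\pm1\ (\mathrm{mod}\ p)}}\frac{2\pi}{r}\log|Z_r(M)|=-4\Vol(\Delta).
\]
\end{thm}

The regular tetrahedron with dihedral angle $5\pi/13$ is an example. The volume conjecture of Chen and Yang \cite{CY} looks for hyperbolic volume at the non-unitary root $e^{2\pi i/r}$. In Theorem \ref{ThmVolume} it is the leading behavior at Witten's own root of unity. Witten \cite{Wi2} explained how complex flat connections should give exponentially small contributions, and Wheeler \cite{Wh} studied such corrections to \eqref{expansion} for a closed hyperbolic manifold. We know of no earlier closed manifold for which the invariant itself is non-zero and exponentially small.

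The proofs combine two kinds of pieces. The first is a finite order mapping torus with one boundary torus. Its TQFT vector is a list of fusion multiplicities, and it vanishes exactly outside an interval of colors which we can prescribe. The second is a hyperbolic link exterior whose vector is the square of a quantum $6j$--symbol. After gluing, $Z_r(M)$ is a phase times a sum of non-negative terms. We choose the intervals so that all terms lie in the classically forbidden region of the $6j$--symbol.

Several ingredients have predecessors. That a rational surgery can be traded for a color given by an inverse modulo the level appears in the surgery formula of Beliakova and Le \cite{BL}. The vanishing in Proposition \ref{PropY}(2) was found by Liu \cite{Li} for closed Seifert manifolds. The link exteriors are those of \cite{CT,Co}. Taylor and Woodward \cite{TW} used the three-term recursion and Schl\"afli's formula to find the asymptotics of $6j$--symbols in the classically allowed region. They left the forbidden region open, and Section \ref{Sec6j} treats it with the same two tools. At the root $e^{2\pi i/r}$, exponential decay of $6j$--symbols was discovered by Belletti and Yang \cite{BY}.

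The paper is organized as follows. Section \ref{SecTQFT} collects the facts about the TQFT which we need. We compute the vectors of the finite order mapping tori in Section \ref{SecY} and estimate the $6j$--symbols in Section \ref{Sec6j}. In Section \ref{SecGlue} we glue the pieces and prove Theorem \ref{ThmVolume}. Theorems \ref{ThmPair} and \ref{ThmDensity} are proved in Section \ref{SecChains}. Appendix \ref{App} offers a heuristic explanation of the cancellation.

\section{The TQFT on manifolds with torus boundary}\label{SecTQFT}

The facts in this section are standard; see \cite{Tu,KM}.

\subsection*{Colors and fusion rules}

Let $r\ge3$. The colors are the dimensions $m\in\{1,\dots,r-1\}$. We write
\[
\theta_m=\frac{\pi m}{r},\qquad [m]=\frac{\sin\theta_m}{\sin\theta_1},\qquad S_{mn}=\sqrt{\frac2r}\,\sin\frac{\pi mn}{r},
\]
and call $\theta_m$ the \emph{angle} of $m$. Note that $1\le[m]\le m$ and $r^{-2}\le S_{1m}\le1$.

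A triple of colors is \emph{admissible} if its sum is odd and less than $2r$, and each color is less than the sum of the other two. The multiplicity of $m$ in the fusion product $a\otimes b$ is one if $(a,b,m)$ is admissible and zero otherwise. In particular $(r-1)\otimes m=r-m$. The multiplicity of $m_v$ in $m_1\otimes\dots\otimes m_{v-1}$ is given by the Verlinde formula
\begin{equation}\label{Verlinde}
N(m_1,\dots,m_v)=\sum_{n=1}^{r-1}S_{1n}^{2-v}\prod_{i=1}^vS_{m_in}.
\end{equation}
This is also the invariant of $S^2\times S^1$ containing $v$ parallel circles with these colors. For closed manifolds we have
\begin{equation}\label{sum}
Z_r(M\#M')=Z_r(M)Z_r(M')/S_{11},\qquad Z_r(-M)=\overline{Z_r(M)}.
\end{equation}

\subsection*{Gluing along tori}

A \emph{marking} of a torus is a pair $(\mu,\lambda)$ of simple closed curves which meet once. Let $X$ be a compact oriented 3--manifold whose boundary consists of $v$ marked tori. Fill each of them by a solid torus with meridian $\mu$, frame the cores by $\lambda$ and color them $m_1,\dots,m_v$. We denote the resulting invariant by $Z_r(X)(m_1,\dots,m_v)$.

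The sign $\doteq$ means equality up to a factor of modulus one which does not depend on the colors. It absorbs the framing anomaly. Two rules will be used.
\begin{itemize}
\item Interchanging $\mu$ and $\lambda$ on one torus applies the matrix $S$ to the corresponding color.
\item Glue two boundary tori by an orientation reversing map which matches the markings up to sign. Then, up to $\doteq$, we set the two colors equal and sum over them.
\end{itemize}

\subsection*{Two basic pieces}

Let $P_v$ be a sphere with $v$ holes. Mark each boundary torus of $P_v\times S^1$ by letting $\mu$ be the circle fiber and $\lambda$ the boundary curve of $P_v$. By \eqref{Verlinde},
\begin{equation}\label{node}
Z_r(P_v\times S^1)(m_1,\dots,m_v)\doteq\begin{cases}S_{1m}^{2-v}&\text{if }m_1=\dots=m_v=m,\\0&\text{otherwise.}\end{cases}
\end{equation}

A six-tuple $(a,b,c,d,e,f)$ is \emph{admissible} if $(a,b,e)$, $(c,d,e)$, $(a,d,f)$ and $(b,c,f)$ are. We use the quantum $6j$--symbol of \cite{KR} in the Racah-Wigner normalization, labelled by dimensions. It is real, invariant under permutations of its columns, and zero for inadmissible six-tuples. For fixed $a,b,c,d$ the matrix
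\begin{equation}\label{F}
F_{ef}=\pm\sqrt{[e][f]}\,\sj abecdf,
\end{equation}
indexed by the admissible $e$ and $f$, is orthogonal for suitable signs. In particular a $6j$--symbol has modulus at most one.

Take the edge graph of a tetrahedron in $S^3$ with the planar framing. Remove small balls around its four vertices and form the double. This gives a framed link with six components in $\#^3(S^1\times S^2)$. Let $X$ be its exterior, marked by the meridians and the framing. It is a hyperbolic manifold \cite{CT}. By unitarity the invariant of the double is the squared norm of the vector of one half, which gives (compare \cite{Co})
\begin{equation}\label{block}
Z_r(X)(a,b,c,d,e,f)\doteq S_{11}^{-2}\sj abecdf^2.
\end{equation}

\section{Finite order mapping tori and Wilson lines}\label{SecY}

Let $p\ge3$ be odd. If $r$ is prime to $p$, let $x=x(p,r)$ be the unique color with
\begin{equation}\label{x}
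px\equiv\pm1\pmod{2r}.
\end{equation}
It is odd. We will see that an exceptional fiber of order $p$ behaves like a Wilson line colored $x$.

\subsection*{Solid tori}

\begin{lem}\label{LemSolid}
Let $q$ be prime to $p$. Let $z(n)$ be the vector of the solid torus with meridian $p\lambda+q\mu$, where $\lambda$ is suitably oriented.
\begin{enumerate}
\item If $r$ is prime to $p$ and $p\bar p\equiv1\pmod{4r}$, then $z(n)\doteq e^{-\pi iq\bar pn^2/2r}S_{xn}$.
\item If $p$ divides $r$, then $z(n)=0$ unless $qn\equiv\pm1\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard vectors as odd functions on $\Z/2r$. The mapping class group of the torus acts projectively and unitarily. The action is generated by multiplication $T$ by $e^{\pi in^2/2r}$ and by the Fourier transform $\mathcal F$ with kernel $e^{\pi inl/r}$, which is a multiple of $S$ on odd functions. For $a,b\in\Z$ define an operator on all functions on $\Z/2r$ by
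\[
(W_{a,b}z)(n)=e^{\pi ib(n+a/2)/r}z(n+a).
\]
Direct substitution gives
\[
W_{a,b}T=TW_{a,a+b},\qquad W_{a,b}\mathcal F=\mathcal FW_{-b,a},\qquad W_{a,b}^{\,j}=W_{ja,jb}.
\]
The operators $C_{a,b}=W_{a,b}+W_{-a,-b}$ preserve odd functions. For one of the two orientations of $\lambda$, the mapping class group permutes them as it permutes the curves $a\lambda+b\mu$.

The operator $C_{0,1}$ is multiplication by $2\cos\theta_n$, so its spectrum on odd functions is simple. The solid torus with meridian $\mu$ has the vector $\delta_{n1}$. It follows that $z$ is determined, up to a phase, as the odd unit eigenvector of $C_{p,q}$ with eigenvalue $2\cos\theta_1$.

(1) Put $w(n)=e^{-\pi iq\bar pn^2/2r}\sin(\pi\bar pn/r)$. Since $p\bar p\equiv1\pmod{4r}$, we have
\[
(W_{\pm p,\pm q}w)(n)=e^{-\pi iq\bar pn^2/2r}\sin\big(\pi\bar pn/r\pm\theta_1\big).
\]
So $C_{p,q}w=2\cos\theta_1\,w$. Moreover $\bar p\equiv\pm x\pmod{2r}$, which gives the claim.

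(2) Put $j=2r/p$. The operator $C_{jp,jq}$ is the $j$-th Chebyshev polynomial of $C_{p,q}$, so it multiplies $z$ by $2\cos(j\theta_1)=2\cos(2\pi/p)$. By its definition it is also multiplication by $2\cos(2\pi qn/p)$.
\end{proof}

\subsection*{The mapping tori $Y(p,s)$}

For $s\ge2$ let $(q_1,\dots,q_s)$ be
\[
(1,-1,\dots,1,-1)\quad\text{for $s$ even},\qquad (1,1,-2,1,-1,\dots,1,-1)\quad\text{for $s$ odd}.
\]
Let $Y(p,s)$ be obtained from $P_{s+1}\times S^1$ by filling $s$ boundary tori along the curves $p\lambda+q_i\mu$. On the remaining torus we interchange the marking, so that $\mu$ is now the boundary curve of $P_{s+1}$ and $\lambda$ is the fiber.

Since $\sum q_i=0$, this Seifert manifold is the mapping torus of a diffeomorphism of order $p$ of a surface with $p$ boundary circles. It is irreducible and its boundary is incompressible.

\begin{prop}\label{PropY}
\begin{enumerate}
\item If $r$ is prime to $p$, then
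\[
Z_r(Y(p,s))(m)\doteq g_s(m):=N(\underbrace{x,\dots,x}_s,m).
\]
\item If $p\ge5$ divides $r$ and $s$ is odd, then $Z_r(Y(p,s))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z_i$ be the vector of the $i$-th solid torus. By \eqref{node} and the gluing rules,
\[
Z_r(Y(p,s))(m)\doteq\sum_nS_{mn}S_{1n}^{1-s}z_1(n)\cdots z_s(n).
\]
In case (1) the quadratic exponentials of Lemma \ref{LemSolid} cancel, because $\sum q_i=0$. What remains is \eqref{Verlinde}. In case (2) a non-zero term needs both $n\equiv\pm1$ and $2n\equiv\pm1\pmod p$, which is impossible.
\end{proof}

The next lemma says that $Y(p,s)$ confines the color $m$ to an interval.

\begin{lem}\label{LemWindow}
Suppose that $x=r-y$, where $y\le r/2$ and $s(y-1)\le r-2$. Then $g_s(m)>0$ if and only if $m$ is odd and
\[
m\le s(y-1)+1\quad(s\text{ even}),\qquad\qquad r-m\le s(y-1)+1\quad(s\text{ odd}).
\]
\end{lem}

\begin{proof}
We have $x^{\otimes s}=(r-1)^{\otimes s}\otimes y^{\otimes s}$. The first factor is trivial for even $s$ and replaces $m$ by $r-m$ for odd $s$. By hypothesis no truncation occurs in $y^{\otimes s}$, so it decomposes as for $\SU(2)$. Since $s\ge2$, it contains exactly the colors at most $s(y-1)+1$ which have the same parity as that number. In both cases this makes $m$ odd, because $x$ is odd.
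\end{proof}

\section{The $6j$--symbol in the forbidden region}\label{Sec6j}

\subsection*{The recursion}

For $\theta=(\theta_a,\dots,\theta_f)\in[0,\pi]^6$ put
\[
G(\theta)=\begin{pmatrix}1&\cos\theta_a&\cos\theta_e&\cos\theta_d\\ \cos\theta_a&1&\cos\theta_b&\cos\theta_f\\ \cos\theta_e&\cos\theta_b&1&\cos\theta_c\\ \cos\theta_d&\cos\theta_f&\cos\theta_c&1\end{pmatrix}.
\]
This is the Gram matrix of four points of $S^3$ with these mutual distances, if such points exist. The \emph{forbidden region} is the set where $\det G<0$. Let
\begin{gather*}
D(\alpha,\beta,\gamma)=1-\cos^2\alpha-\cos^2\beta-\cos^2\gamma+2\cos\alpha\cos\beta\cos\gamma,\\
K=\cos\theta_a\cos\theta_d+\cos\theta_b\cos\theta_c,\qquad L=\cos\theta_a\cos\theta_c+\cos\theta_b\cos\theta_d.
\end{gather*}
The function $D$ is positive for a non-degenerate spherical triangle with sides $\alpha,\beta,\gamma$, and it vanishes for a degenerate one.

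We use the three-term recursion for $6j$--symbols; see \cite{TW} and \cite[Section 3]{MP}. We write it with the products of sines expanded. For suitable signs in \eqref{F}, the columns $\psi_e=F_{ef}$ form an orthonormal eigenbasis of a symmetric tridiagonal matrix $J$ which does not depend on $f$:
\begin{equation}\label{rec}
(J\psi)_e=v_{e-1}\psi_{e-2}+u_e\psi_e+v_{e+1}\psi_{e+2}=2\cos\theta_f\,\psi_e.
\end{equation}
For $2<e<r-2$ and $n=e\pm1$ the coefficients are
\[
u_e=\frac{2(K\cos\theta_1-L\cos\theta_e)}{\sin\theta_{e-1}\sin\theta_{e+1}},\qquad
v_n=\frac{\sqrt{D(\theta_a,\theta_b,\theta_n)D(\theta_c,\theta_d,\theta_n)}}{\sin\theta_n\sqrt{\sin\theta_{n-1}\sin\theta_{n+1}}}.
\]
We put $\psi_e=0$ for inadmissible $e$. The coefficient $v_n$ vanishes at the two ends of the admissible range. The modulus of the $6j$--symbol lies between $|\psi_e|/r$ and $|\psi_e|$.

The classical limits of the coefficients are given by
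\[
U=\frac{K-L\cos\theta_e}{\sin^2\theta_e},\qquad V=\frac{\sqrt{D(\theta_a,\theta_b,\theta_e)D(\theta_c,\theta_d,\theta_e)}}{\sin^2\theta_e}.
\]
Namely, $u_e=2U+o(1)$ and $v_{e\pm1}=V+o(1)$ as $r\to\infty$, uniformly while $\sin\theta_e$ is bounded away from zero. The Schur complement of the first and third rows and columns of $G$ gives
\begin{equation}\label{det}
\det G=\sin^2\theta_e\,\big(V^2-(\cos\theta_f-U)^2\big).
\end{equation}
Place the two triangles containing $e$ in a common great 2--sphere, on the same side or on opposite sides of their common edge. Then $U\pm V$ are the cosines of the distances between their free vertices. Hence $|U|+V\le1$.

Now let an admissible six-tuple satisfy $\det G\le-\eta<0$. Since $|\cos\theta_f-U|+V\le2$, equation \eqref{det} gives $\sin^2\theta_e\ge\eta/4$ and $|\cos\theta_f-U|\ge V+\eta/2$. So for all $r$ larger than a bound depending only on $\eta$,
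\begin{equation}\label{dom}
|2\cos\theta_f-u_e|\ge v_{e-1}+v_{e+1}+\eta/2,\qquad v_{e\pm1}\le2.
\end{equation}

\subsection*{Uniform bounds}

\begin{prop}\label{PropDecay}
For every $\eta>0$ there is $\kappa>0$ such that, for all large $r$, every admissible six-tuple with $\det G\le-\eta$ has a $6j$--symbol of modulus at most $e^{-\kappa r}$.
\end{prop}

\begin{proof}
The function $\det G$ is Lipschitz. So there is $\eta'>0$, depending only on $\eta$, such that $\det G\le-\eta/2$ when $e$ is replaced by any $e'$ with $|e'-e|\le\eta'r$. For admissible $e'$ in this range, \eqref{rec} and \eqref{dom} give
\[
|\psi_{e'}|\le\rho\max(|\psi_{e'-2}|,|\psi_{e'+2}|),\qquad\rho=\frac4{4+\eta/4}<1.
\]
For inadmissible $e'$ the left side is zero. Iterating, and using $|\psi|\le1$, we obtain $|\psi_e|\le\rho^{\lfloor\eta'r/2\rfloor}$.
\end{proof}

We specialize to symbols with two equal rows.

\begin{lem}\label{LemEqual}
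Put $\sigma(m)=\sin^2(\theta_m/2)$, and let $(a,b,e)$ be admissible.
\begin{enumerate}
\item If $\sigma(e)\ge\sigma(a)+\sigma(b)+\eta$ with $\eta>0$, then $\det G\le-16\eta^4$ for the symbol $\sj abeabe$.
\item If $e=a+b-1$, then this symbol has modulus at least $2^{-r}/r$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sigma_1,\sigma_2,\sigma_3$ for $\sigma(a),\sigma(b),\sigma(e)$. The matrix $G$ is diagonalized by the characters of the Klein four group, and
\[
\det G=16(\sigma_1+\sigma_2-\sigma_3)(\sigma_1-\sigma_2+\sigma_3)(-\sigma_1+\sigma_2+\sigma_3)(2-\sigma_1-\sigma_2-\sigma_3).
\]
In case (1) the first bracket is at most $-\eta$, and the other three are at least $\eta$.

In case (2) Racah's formula \cite{KR} has a single term, and the symbol equals
\[
\pm\frac{[a-1]!\,[b-1]!}{[a+b-1]!}.
\]
Its inverse is $[a+b-1]$ times a quantum binomial coefficient, up to sign. The latter is a sum of at most $2^r$ roots of unity.
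\end{proof}

\subsection*{The rate of decay}

We recall three facts from hyperbolic geometry \cite{Lu,Mi}. Let $G_{ij}^*$ be the cofactors of $G$.
\begin{itemize}
\item The six numbers $\pi-\theta$ are the dihedral angles of a compact hyperbolic tetrahedron if and only if $\det G<0$, the principal $3\times3$ submatrices of $G$ are positive definite, and all $G^*_{ij}$ are positive.
\item The edge lengths are then given by $\cosh\ell_{ij}=G^*_{ij}/\sqrt{G^*_{ii}G^*_{jj}}$.
\item The volume satisfies Schl\"afli's formula $\partial\Vol/\partial\theta_e=\ell_e/2$, where $\ell_e$ is the length of the edge with dihedral angle $\pi-\theta_e$. The same holds for the other five edges.
\end{itemize}
By the Schur complement used for \eqref{det},
\begin{equation}\label{length}
\cosh\ell_e=|\cos\theta_f-U|/V.
\end{equation}
Let $H\subset(\pi/2,\pi)^6$ be the open set of those $\theta$ which come from compact hyperbolic tetrahedra with acute dihedral angles.

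\begin{prop}\label{PropRate}
Let $\theta^*\in H$.
\begin{enumerate}
\item Every sequence of admissible six-tuples with $r\to\infty$ and angles tending to $\theta^*$ satisfies
\[
\limsup\frac\pi r\log\left|\sj abecdf\right|\le-\Vol(\theta^*).
\]
\item For every $\eta>0$ there is such a sequence, with odd colors and defined for all large $r$, for which the corresponding $\liminf$ is at least $-\Vol(\theta^*)-\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the turning point.} Replace $\theta_e^*$ by a variable $\varepsilon$ and keep the other five angles fixed. Let $I$ be the closed interval of $\varepsilon$ for which both triangles containing $e$ exist. Its upper end point is at most $2\pi-\theta_a^*-\theta_b^*<\pi$, and $\theta_e^*$ is an interior point.

Exchanging the roles of $e$ and $f$ in \eqref{det} gives
\[
\det G=\sin^2\theta_f^*\,\big(V'^2-(\cos\varepsilon-U')^2\big)
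\]
with constants $U'$ and $V'>0$. We have $U'>0$, because the five fixed cosines are negative. Hence $\det G\ge0$ exactly on an interval $[\varepsilon_-,\varepsilon_+]$ of positive length. There $G$ is positive semidefinite, so this interval lies in $I$. Since $\cos\theta_e^*<0<U'$, we have $\varepsilon_+<\theta_e^*$. Thus $[\varepsilon_+,\theta_e^*]$ lies in the interior of $I$.

Jacobi's identity shows that $(G_{ij}^*)^2-G^*_{ii}G^*_{jj}$ is $-\det G$ times a principal $2\times2$ minor. So no cofactor vanishes for $\varepsilon\in(\varepsilon_+,\theta_e^*]$, and these $\varepsilon$ give compact hyperbolic tetrahedra. By the same identity, all their edge lengths tend to zero as $\varepsilon\to\varepsilon_+$. Schl\"afli's formula now yields
\begin{equation}\label{vol}
\Vol(\theta^*)=\frac12\int_{\varepsilon_+}^{\theta_e^*}\ell_e\,d\varepsilon.
\end{equation}

\emph{Step 2: the forbidden interval.} Take a sequence as in (1) and a small $\tau>0$. Let $e_2$ be the smallest admissible value of the color $e$ with angle at least $\varepsilon_++\tau$. For all admissible $e'\ge e_2$, the determinant of $G$ is bounded above by a negative constant, so \eqref{dom} applies. Define, by descending induction from the largest admissible $e'$, where $v_{e'+1}=0$,
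\begin{equation}\label{ratio}
t_{e'}=\frac{v_{e'-1}}{2\cos\theta_f-u_{e'}-v_{e'+1}t_{e'+2}}.
\end{equation}
By \eqref{dom} we have $|t_{e'}|<1$, and by \eqref{rec} we have $\psi_{e'}=t_{e'}\psi_{e'-2}$.

Since $v_{e'+1}-v_{e'-1}=o(1)$, the maps $t_{e'+2}\mapsto t_{e'}$ are contractions of $[-1,1]$ with a uniform constant $\rho<1$. Over any fixed number $h$ of steps their coefficients change by $o(1)$. Hence, uniformly for $e_2\le e'\le e$, the number $t_{e'}$ is within $2\rho^h+o(1)$ of the fixed point in $(-1,1)$ of the limiting map
\[
t\longmapsto\frac V{2(\cos\theta_f-U)-Vt}.
\]
By \eqref{length} this fixed point has modulus $\exp(-\ell_e)$, where $\ell_e$ is evaluated at $\varepsilon=\theta_{e'}$. The number $h$ is arbitrary, and each step changes the angle by $2\pi/r$. Therefore
\begin{equation}\label{product}
|\psi_e|=|\psi_{e_2}|\exp\Big(-\frac r{2\pi}\int_{\varepsilon_++\tau}^{\theta_e^*}\ell_e\,d\varepsilon+o(r)\Big).
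\end{equation}
Part (1) follows from $|\psi_{e_2}|\le1$ and \eqref{vol} by letting $\tau\to0$.

\emph{Step 3: the lower bound.} Choose odd $a,b,c,d,e$ whose angles tend to those of $\theta^*$. Choose an odd $e_1$ with angle tending to $\varepsilon_+-\tau$, where $\tau<\varepsilon_+-\varepsilon_-$. For every fixed $j$,
\[
\sum_fF_{e_1f}^2(2\cos\theta_f)^j=(J^j)_{e_1e_1}\longrightarrow\frac1{2\pi}\int_0^{2\pi}(2U+2V\cos t)^j\,dt,
\]
with $U$ and $V$ evaluated at $\varepsilon_+-\tau$. So the probability measures $\sum_fF_{e_1f}^2\delta_{2\cos\theta_f}$ converge weakly to the arcsine distribution on $[2U-2V,2U+2V]$.

This interval contains $2\cos\theta_f^*$, by \eqref{det} and because $\det G>0$ at $\varepsilon_+-\tau$. There are fewer than $r$ values of $f$. We can therefore choose $f=f(r)$, necessarily odd, with $\theta_f\to\theta_f^*$ and $|\psi_{e_1}|=|F_{e_1f}|\ge1/r$.

Near $\varepsilon_+$ the coefficients of \eqref{rec} are bounded, and $v$ is bounded away from zero. So there is $C>1$, independent of small $\tau$, such that
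\[
|\psi_{e'-2}|\le C\max(|\psi_{e'}|,|\psi_{e'+2}|)\qquad\text{for }e_1<e'\le e_2.
\]
There are $\tau r/\pi+o(r)$ such steps, and $|\psi_{e_2+2}|\le|\psi_{e_2}|$ by Step 2. Hence $|\psi_{e_2}|\ge C^{-\tau r/\pi-o(r)}$. With \eqref{product} and \eqref{vol} we obtain
\[
\liminf\frac\pi r\log|\psi_e|\ge-\Vol(\theta^*)-\tau\log C,
\]
which proves (2).
\end{proof}

\section{Closed manifolds and hyperbolic volume}\label{SecGlue}

\subsection*{Gluing the pieces}

\begin{defn}
A \emph{diagram} consists of a finite set $E$ of labels together with
\begin{itemize}
\item finitely many \emph{blocks}, each of which assigns labels to the six entries of a $6j$--symbol;
\item finitely many \emph{windows}, each of which is a pair $(p,s)$ as in Section \ref{SecY} attached to one label.
\end{itemize}
We require that each label $l$ occurs $v(l)\ge2$ times in total, and that the incidence graph of labels, blocks and windows is connected.
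\end{defn}

A diagram defines a closed connected oriented 3--manifold $M$. Take a copy of $X$ for each block, a copy of $Y(p,s)$ for each window and a copy of $P_{v(l)}\times S^1$ for each label $l$. Glue each boundary torus of a block or window to a boundary torus of the piece belonging to its label. The gluing maps reverse orientation and match the markings up to sign. All pieces are irreducible with incompressible boundary, so $M$ is irreducible.

Suppose that $r$ is prime to the order $p$ of every window. A coloring of $E$ is \emph{permitted} if every block is admissible and every window has $g_s(m)>0$, where $m$ is the color of its label. The \emph{amplitude} of the coloring is the product of the squared $6j$--symbols of the blocks. Let $A_r$ be the largest amplitude of a permitted coloring, or zero if there is none.

\begin{prop}\label{PropGlue}
There is a constant $C$, depending only on the diagram, such that
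\[
A_r\le|Z_r(M)|\le r^CA_r
\]
whenever $r$ is prime to the orders of all windows. If there is a window $(p,s)$ with $p\ge5$, $s$ odd and $p\mid r$, then $Z_r(M)=0$.
\end{prop}

\begin{proof}
By \eqref{node}, \eqref{block} and Proposition \ref{PropY}(1),
\[
Z_r(M)\doteq\sum_{\text{colorings }m}\ \prod_{l\in E}S_{1,m(l)}^{2-v(l)}\prod_{\text{windows}}g_s\prod_{\text{blocks}}S_{11}^{-2}\sj\cdot\cdot\cdot\cdot\cdot\cdot^2.
\]
Only permitted colorings contribute, and there are at most $r^{|E|}$ of them. Each contributes its amplitude times a real factor between $1$ and a fixed power of $r$. The last statement follows from Proposition \ref{PropY}(2).
\end{proof}

\subsection*{Identifying the volume}

\begin{proof}[Proof of Theorem \ref{ThmVolume}]
Write the dihedral angles of $\Delta$ as $\beta_i=\pi s_i/p$, with $p$ and $s_1,\dots,s_6$ odd. Multiply $p$ and all $s_i$ by a large odd number. We may then assume that $s_i\ge3$ and that the box
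\[
B=\prod_{i=1}^6\Big[\pi-\beta_i,\ \pi-\beta_i+\frac{2\pi}p\Big]
\]
lies in $H$. By Schl\"afli's formula the minimum of the volume on $B$ is $\Vol(\Delta)$.

Let $M$ be given by the diagram with six labels and one block, in which the $i$-th label carries the two windows $(p,s_i)$ and $(p,p-s_i+2)$. For $r\equiv\pm1\pmod p$ put $y=(r\mp1)/p$. Then $p(r-y)=(p-1)r\pm1$, so $x=r-y$ by \eqref{x}. By Lemma \ref{LemWindow}, the windows permit exactly the odd colors $m_i$ with
\[
r-1-s_i(y-1)\le m_i\le(p-s_i+2)(y-1)+1.
\]
The corresponding box of angles converges to $B$. For large $r$ all these six-tuples are admissible, since $B\subset H$.

Every sequence of permitted colorings has a subsequence whose angles converge in $B$. Proposition \ref{PropRate}(1) therefore gives
\[
\limsup\frac\pi r\log A_r\le-2\Vol(\Delta).
\]
Conversely, apply Proposition \ref{PropRate}(2) to interior points of $B$ which approach the corner $(\pi-\beta_i)_i$. The resulting colorings are permitted for large $r$, so the $\liminf$ is at least $-2\Vol(\Delta)$. Proposition \ref{PropGlue} completes the proof.
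\end{proof}

\section{Chains of blocks}\label{SecChains}

Let $p\ge5$ be prime and $n\ge2$. The \emph{chain} $\Gamma(p,n)$ is the diagram with labels $m_1,\dots,m_n$, with the blocks
\[
\sj{m_1}{m_i}{m_{i+1}}{m_1}{m_i}{m_{i+1}},\qquad i=1,\dots,n-1,
\]
and with a window $(p,2)$ at $m_1$ and a window $(p,3)$ at $m_n$.

If $p\nmid r$, then \eqref{x} says that
\begin{equation}\label{j}
x=\frac{2jr\pm1}p,\qquad1\le j\le\frac{p-1}2.
\end{equation}
The integer $j$ is determined by $2jr\equiv\mp1\pmod p$. So it depends only on the class of $r$ modulo $p$, and each value of $j$ belongs to exactly two classes. To such a class we attach the number
\[
\delta=\pi\Big(1-\frac{2j}p\Big)=\lim_{r\to\infty}\frac{\pi(r-x)}r.
\]

\begin{prop}\label{PropChain}
Fix a non-zero class modulo $p$. There are $c,C>0$ such that the following holds for $\Gamma(p,n)$ and all large $r$ in this class.
\begin{enumerate}
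\item If $(2n+3)\delta>\pi$, then $A_r\ge e^{-Cr}$.
\item If $\delta<\pi/3$ and $n\sin^2\delta<\cos^2(3\delta/2)$, then $A_r\le e^{-cr}$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\delta\ne\pi/3$. If $\delta>\pi/3$, then $3x<2r$ for large $r$, so $(x,x,x)$ is admissible. The constant coloring $1$ is then permitted and has amplitude one.

Assume from now on that $\delta<\pi/3$, and put $y=r-x$. By Lemma \ref{LemWindow} the windows require exactly that $m_1$ and $m_n$ be odd and that
\begin{equation}\label{chainwindows}
m_1<2y,\qquad r-m_n\le3y-2.
\end{equation}

(1) Since $2n\delta>\pi-3\delta$, there is $\alpha\in(0,2\delta)$ with $\pi-3\delta<n\alpha<\pi$. Choose an odd $m_1$ with angle tending to $\alpha$, and put $m_i=i(m_1-1)+1$. For large $r$ these are odd colors which satisfy \eqref{chainwindows}. Since $m_{i+1}=m_1+m_i-1$, every block is admissible and Lemma \ref{LemEqual}(2) applies to it. The amplitude is therefore at least $(2^{-r}/r)^{2(n-1)}$.

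(2) By \eqref{chainwindows}, every permitted coloring has
\[
\sigma(m_1)\le\sin^2\delta+o(1),\qquad\sigma(m_n)\ge\cos^2(3\delta/2)-o(1).
\]
Hence
\[
\sum_{i=1}^{n-1}\big(\sigma(m_{i+1})-\sigma(m_i)-\sigma(m_1)\big)=\sigma(m_n)-n\sigma(m_1)\ge\cos^2\frac{3\delta}2-n\sin^2\delta-o(1).
\]
So one of the summands is at least a positive constant, independent of $r$ and of the coloring. By Lemma \ref{LemEqual}(1) and Proposition \ref{PropDecay}, the $6j$--symbol of that block is exponentially small. The other symbols have modulus at most one.
\end{proof}

\subsection*{Two manifolds with the same expansion}

\begin{proof}[Proof of Theorem \ref{ThmPair}]
Let $M$ be the manifold of the chain $\Gamma(7,3)$. The classes $r\equiv\pm1\pmod7$ are those with $j=3$, that is, with $\delta=\pi/7$. Here $9\delta>\pi$ and
\[
3\sin^2\frac\pi7=0.564\ldots<0.611\ldots=\cos^2\frac{3\pi}{14}.
\]
By Propositions \ref{PropGlue} and \ref{PropChain}, $Z_r(M)$ decays exponentially along these two classes, and it vanishes if $7\mid r$.

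Let $\Sigma_\phi$ be the closed manifold obtained by filling $Y(7,3)$ along $\mu$. It is the mapping torus of a diffeomorphism $\phi$ of order seven of a surface of genus three. For $7\nmid r$, Proposition \ref{PropY} gives
\[
|Z_r(\Sigma_\phi)|=g_3(1)=N(x,x,x).
\]
This is one if $3x<2r$ and zero otherwise. By \eqref{j}, we have $3x\le(12r+3)/7<2r$ for $j\le2$, and $3x\ge(18r-3)/7>2r$ for $j=3$. Thus
\[
|Z_r(\Sigma_\phi)|=\begin{cases}0&\text{if }r\equiv\pm1\pmod7,\\1&\text{if }r\equiv\pm2,\pm3\pmod7.\end{cases}
\]

Now put
\[
M_1=M\,\#\,\Sigma_\phi\,\#\,(-\Sigma_\phi),\qquad M_2=M\,\#\,(S^1\times S^2)\,\#\,(S^1\times S^2).
\]
By \eqref{sum},
\[
Z_r(M_2)=S_{11}^{-2}Z_r(M),\qquad Z_r(M_1)=|Z_r(\Sigma_\phi)|^2\,Z_r(M_2).
\]
The two invariants agree for $r\equiv\pm2,\pm3$, and both vanish for $r\equiv0$. Along $r\equiv\pm1$ the invariant of $M_1$ vanishes and that of $M_2$ decays exponentially.
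\end{proof}

\subsection*{Decay at most levels}

\begin{proof}[Proof of Theorem \ref{ThmDensity}]
Fix $n\ge2$. Call a class modulo $p$ \emph{bad} if it is zero or has $\delta\le\pi/(2n+3)$. Call it \emph{good} if it is non-zero and has $\delta\le1/(2\sqrt n)$. A good class satisfies the hypotheses of Proposition \ref{PropChain}(2), because
\[
n\sin^2\delta\le\tfrac14<\cos^2(3\delta/2).
\]
As $p\to\infty$ the values of $\delta$ become equidistributed in $(0,\pi)$. So for all large primes $p$, the proportion of bad classes is less than $1/(2n)$ and the proportion of good classes is greater than $1/(7\sqrt n)$.

Choose $h=\lceil n^{3/4}\rceil$ distinct such primes $p_1,\dots,p_h$. Let $R$ be the set of $r$ which are bad for no $p_i$ and good for at least one. By the Chinese remainder theorem its density is at least
\[
1-\frac h{2n}-\Big(1-\frac1{7\sqrt n}\Big)^h.
\]
This exceeds $1-\epsilon$ for large $n$.

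Let $a_i$ be the first label of $\Gamma(p_i,n)$. Join the $h$ chains into one diagram by adding new labels $w_i$ and the blocks
\[
\sj{a_i}{a_{i+1}}{w_i}{a_i}{a_{i+1}}{w_i},\qquad i=1,\dots,h-1.
\]
Let $M$ be the resulting irreducible manifold, and let $r\in R$ be large.

A permitted coloring restricts to a permitted coloring of each chain. For one of the chains the class of $r$ is good, so $A_r\le e^{-cr}$.

For the lower bound, color each chain as in Proposition \ref{PropChain}(1) and put $w_i=|a_i-a_{i+1}|+1$. After a permutation of columns, Lemma \ref{LemEqual}(2) applies to the new blocks. Hence $A_r\ge e^{-Cr}$. The constants can be chosen uniformly, since $R$ consists of finitely many residue classes. Proposition \ref{PropGlue} completes the proof.
\end{proof}

\begin{rem}\label{RemOpen}
The method cannot reach all levels. Suppose that $r\equiv2$ modulo the order of every window. Then $j=(p\pm1)/4$ in \eqref{j}, so $3x<2r$. The constant coloring $1$ is permitted, and $|Z_r(M)|\ge1$. We do not know whether some closed manifold has $Z_r(M)=O(r^{-N})$ for every $N$ along all levels. Nor do we know whether the manifolds in Theorem \ref{ThmPair} can be chosen irreducible.
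\end{rem}

\appendix
\section{A heuristic discussion of the cancellation}\label{App}

This appendix is not rigorous, and none of the proofs depend on it.

Our manifolds carry many flat $\SU(2)$--connections, so the contributions of these connections must cancel at the levels in question. The mapping torus $\Sigma_\phi$ shows why. Its invariant is the trace of $\phi$ on the sections of the $k$-th power of the determinant line bundle $\mathcal L$ over the moduli space of the surface. The Lefschetz fixed point formula of \cite{An2,AH} expresses this trace as a sum over flat connections, and in this case the sum is periodic in $k$ up to a phase.

The canonical bundle of the moduli space is $\mathcal L^{-4}$. Kodaira vanishing therefore predicts that the sum is zero for $k=-1,-2,-3$. Periodicity carries these zeros to the positive levels $r\equiv1,0,-1\pmod7$. For $r\equiv\pm1$, Lemma \ref{LemWindow} says that the cancellation persists in $Y(7,3)$ as long as the holonomy around $\mu$ is close enough to the identity. The blocks allow no flat $\SU(2)$--connection with any of the remaining holonomies.

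What is left is a tunnelling amplitude. In Theorem \ref{ThmVolume} it has the size which \cite{Wi2} predicts for a flat $\operatorname{SL}(2,\C)$--connection of volume $4\Vol(\Delta)$. At $k=0$ the fixed point formula computes the trace on the constant functions, which is one. This is the source of the obstruction in Remark \ref{RemOpen}.

\end{document}
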